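\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\fb}{\textup{FB-GFT}}
\newcommand{\opt}{\textup{SB-GFT}}
\newcommand{\gft}{\textup{GFT}}
\newcommand{\pp}{\gft_{\textup{FPP}}}
\newcommand{\cpp}{\gft_{\textup{CFPP}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}

\title{A Short Proof for Multi-Dimensional Gains from Trade Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit gains from trade in the market of Cai, Goldner, Ma, and Zhao, where $n$ sellers hold one item each and a single buyer is additive subject to a downward-closed constraint. Their main theorem gives a dominant strategy incentive compatible, ex-post individually rational, ex-ante weakly budget balanced mechanism that approximates the second-best gains from trade. The ratio is $O(\log n)$ for selectable constraints and $O(\log^2 n)$ in general.

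We give a short proof of a stronger statement: for every downward-closed constraint, a mechanism with the same three properties obtains $1/7$ of the \emph{first-best} gains from trade. We replace a random half of the items by samples from the prior and let the remaining sellers set prices in equilibrium. A symmetry between real and sampled items then reduces the analysis to an inequality about one seller. The only substantial result used without proof is that finite games have Nash equilibria. Separately, we give a short proof of their fixed posted price guarantees, improving the general bound from $O(\log n\cdot\log(1/r))$ to $O(\log(n/r))$, where $r$ is the smallest trade probability of an item.
\end{abstract}

\section{Introduction}

A rental platform or a procurement exchange stands between two groups of strategic agents. It has to learn values from one side and costs from the other, and it has to pay the sellers out of what the buyers spend. Myerson and Satterthwaite~\cite{MS83} showed that these demands rule out full efficiency even with one buyer and one seller. This leaves two benchmarks for the \emph{gains from trade} (GFT), the value of the traded items minus their cost. The \emph{first-best} ignores incentives. The \emph{second-best} is the optimum over Bayesian incentive compatible (BIC), individually rational (IR), weakly budget balanced (WBB) mechanisms.

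Cai, Goldner, Ma, and Zhao~\cite{CGMZ21} proved the first worst-case GFT guarantees for a market with a multi-dimensional agent. In their market, a buyer who is additive subject to a downward-closed constraint $\cF$ faces $n$ sellers of different items. They first approximate the first-best by fixed posted prices, with a ratio that depends on the smallest trade probability $r$. They then build on this to prove their main theorem, which has no distributional parameter \cite[Theorem~3]{CGMZ21}:
\begin{quote}
Some dominant strategy incentive compatible (DSIC), ex-post IR, ex-ante WBB mechanism approximates the second-best GFT within $O(\frac{\log n}{\delta\eta})$ if $\cF$ is $(\delta,\eta)$-selectable, and within $O(\log^2 n)$ for arbitrary downward-closed $\cF$.
\end{quote}
Our aim is a simple proof of this theorem that keeps all three properties of the mechanism.

\paragraph{Our Results:} We reprove both results of~\cite{CGMZ21}, in their original order. The two proofs are independent, so the main theorem needs only Sections~\ref{sec:prelim} and~\ref{sec:main}.

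\begin{quote}
\textbf{Result I:} Fixed posted prices give an $O(\log(n/r))$-approximation to the first-best GFT for every downward-closed $\cF$. Constrained fixed posted prices give an $O(\frac{\log(1/r)}{\delta\eta})$-approximation when $\cF$ is $(\delta,\eta)$-selectable (Theorem~\ref{thm:fpp}).

\medskip
\textbf{Result II:} For every downward-closed $\cF$, some DSIC, ex-post IR, ex-ante WBB mechanism obtains at least $1/7$ of the first-best GFT (Theorem~\ref{thm:main}).
\end{quote}

The second-best is at most the first-best, so Result II implies both cases of the main theorem of~\cite{CGMZ21}. We use the better of two mechanisms. One is the known buyer offering mechanism~\cite{BCWZ17,CGMZ21}. The other is the following.

\paragraph{Seller Offering with Ghosts:} With probability $1/2$, each item is withdrawn and replaced by a \emph{ghost}, whose weight is a fresh sample of that item's value minus its cost. Every other item has an asking price determined by its seller's cost, and its weight is the buyer's value minus this price. The mechanism finds a feasible set of maximum weight and trades the real items in it.

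\subsection{Our Approach and Techniques}

\paragraph{Fixed Posted Prices (Section~\ref{sec:fpp}):} We keep the outline of~\cite{CGMZ21}: prices at dyadic quantiles, which go back to~\cite{CGKLT17}, a split into buyer and seller surplus, and contention resolution for the seller surplus. Our change is to arrange the split so that seller surplus is counted only when the cost lies in the lowest dyadic quantile. Once that quantile is at most $1/(2n)$, sellers rarely compete. General constraints then need no bucketing and no concentration inequality.

\paragraph{Equilibrium Prices and Ghosts (Section~\ref{sec:main}):} The original proof of the main theorem combines the fixed posted price bounds with two auxiliary one-sided markets, a marginal mechanism lemma, a duality-based profit bound from~\cite{CZ19}, and a coupling argument for budget balance. We use none of these.

Instead, we let the sellers choose their asking prices. In equilibrium, budget balance follows from the sellers' own incentive constraints. The obstacle is that an equilibrium may be inefficient. Suppose the buyer can take either item $1$, with value $2$ and cost $0$, or any subset of the other items, each with value $1$ and cost uniform on $\{0,1\}$. If seller $1$ asks $0$ and all others ask $1$, none of the others can win the buyer by cutting her price to $0$. Yet the first-best is at least $(n-1)/2$.

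Ghosts remove this obstacle. They alone supply expected weight at least half the first-best, whatever the sellers ask. If most of the selected weight belongs to real items, the GFT is large. If most of it belongs to ghosts, we use the fact that a real item faces the same competition as the ghost that could have replaced it. A bilateral trade inequality then charges the ghost's weight to that seller's equilibrium profit and to the buyer offering mechanism.

\subsection{Related Work}

\paragraph{Gains from Trade.} Brustle et al.~\cite{BCWZ17} showed that the better of a buyer offering and a seller offering mechanism obtains half of the second-best in single-dimensional markets. Deng et al.~\cite{DMSW22} gave the first constant approximation to the first-best in bilateral trade. Fei~\cite{Fei22} improved the constant, and Hartline and Wang~\cite{HW25} found a short geometric proof. Our Lemma~\ref{lem:one} is their quantile-doubling argument, with an acceptance threshold that may lie below the buyer's value. Babaioff et al.~\cite{BRTW26} extended the constant approximation to single-dimensional matching markets; see also~\cite{BWZ26}. The tight ratio of second-best to first-best is now known to be $1/2$ in bilateral trade~\cite{LQRW26} and in matching markets~\cite{BLWZ26,LQW26}. Like these matching market analyses, ours studies one trade at a time with the rest of the market fixed.

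\paragraph{Multi-Dimensional Markets.} For a \emph{unit-demand} buyer, a reduction from~\cite{CGMZ21} turns the matching market results into constant-factor DSIC mechanisms~\cite{BRTW26,BLWZ26}. Rubinstein et al.~\cite{RTZ26} obtain constant factors in a different market, with one additive seller and XOS buyers. The closest recent work is by Bergemann et al.~\cite{BCWWX26}. Using duality, they obtain half of the first-best in a class of markets that includes the one studied here. Their mechanism is BIC and interim IR, so their result does not give the DSIC and ex-post IR guarantees of~\cite{CGMZ21}. We know of no earlier proof of those guarantees for general $\cF$ other than the original one.

\paragraph{Samples and Pricing Games.} Comparing the input with an independent sample is standard for prophet inequalities~\cite{KW12}, and Correa and Cristi~\cite{CC23} combine it with a fixed point argument. Charging a real agent VCG prices against simulated competitors appears in Hartline et al.~\cite{HKM11}. Babaioff et al.~\cite{BNP14} study price competition for a combinatorial buyer under complete information.

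\section{Preliminaries}\label{sec:prelim}

\paragraph{Two-sided Markets.} Seller $i\in[n]$ has cost $s_i\ge0$ for item $i$, and the buyer has value $b_i\ge 0$ for it. These $2n$ variables are independent, with known distribution functions $G_i$ and $F_i$ respectively. The buyer may receive any set in a downward-closed family $\cF\subseteq 2^{[n]}$, and her value for such a set is additive. We discard items that lie in no feasible set. We assume $\E[b_i]<\infty$, since otherwise a posted price on item $i$ alone has infinite GFT.

Let $c_i(q)=\min\{v\ge 0:G_i(v)\ge q\}$, so that $c_i(q)\le v$ if and only if $q\le G_i(v)$, for $v\ge0$. We write $s_i=c_i(q_i)$ with $q_i$ uniform on $(0,1)$.

\paragraph{Mechanism and Constraints.} Utilities are quasi-linear. A mechanism is \emph{DSIC} if truthful reporting is optimal for each agent whatever the others report. It is \emph{ex-post IR} if truthful reporting gives non-negative utility whatever the others report. Our mechanisms have both properties for every outcome of their own randomness. A mechanism is \emph{ex-ante WBB} if the buyer's expected payment is at least the expected total paid to the sellers.

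\paragraph{Gains from Trade.} $\gft(\MM)$ is the expected sum of $b_i-s_i$ over the items that $\MM$ trades. For $y\in\mathbb{R}^n$ let
\[
W(y)=\max_{S\in\cF}\sum_{i\in S}y_i,
\]
and let $T(y)$ be the first maximizer in a fixed ordering of $\cF$. The first-best is $\fb=\E[W(b-s)]$, and the second-best satisfies $\opt\le\fb$. The function $W$ is non-decreasing and subadditive, and $W(y)=W(y^+)$, where $y_i^+=\max\{y_i,0\}$.

\begin{lemma}\label{lem:W}
\textup{(a)} If $i\in T(y)$, then $y_i\ge0$, and $i$ remains selected when $y_i$ increases.

\textup{(b)} Let $z$ be a random vector, and let $A$ be a random set, independent of $z$, that contains each item with probability $\alpha$. If $y$ agrees with $z$ on $A$, then $\E[W(y)]\ge\alpha\,\E[W(z)]$.
\end{lemma}

\begin{proof}
(a) An item of negative weight could be dropped. Increasing $y_i$ adds the same amount to every set containing $i$ and nothing to the other sets. (b) The set $T(z)\cap A$ is feasible and has expected weight $\alpha\,\E[W(z)]$.
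\end{proof}

Part (b) is a standard thinning argument, also used in~\cite{BCWWX26}.

\section{A Distribution-Parameterized Approximation}\label{sec:fpp}

In this section only, we assume as in~\cite{CGMZ21} that $F_i$ and $G_i$ are continuous and that $r=\min_i\Pr[b_i\ge s_i]>0$.

A \emph{fixed posted price} (FPP) mechanism has prices $\theta_i^B\ge\theta_i^S$. Item $i$ is available if $s_i\le\theta_i^S$. The buyer takes her favorite feasible set of available items at the prices $\theta_i^B$, and each seller who trades receives $\theta_i^S$. A \emph{constrained} FPP mechanism also restricts the buyer to a family $\cF'\subseteq\cF$ drawn in advance. Let $\pp\le\cpp$ be the optimal GFT in the two classes. Let $P_\cF$ be the convex hull of the indicator vectors of feasible sets.

\begin{definition}[Selectability~\cite{FSZ16}]\label{def:sel}
For $\delta,\eta\in(0,1)$, the family $\cF$ is $(\delta,\eta)$-selectable if for each $x\in\delta P_\cF$ there is a random downward-closed $\cF'\subseteq\cF$ with the following property. If $R$ is independent of $\cF'$ and contains each $j$ independently with probability $x_j$, then for every $i$,
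\[
\Pr\big[S\cup\{i\}\in\cF'\text{ for all }S\in\cF'\text{ with }S\subseteq R\big]\ge\eta .
\]
\end{definition}

\subsection{Upper Bound of the First-Best GFT}

Write $b_i=w_i(u_i)$, where $u_i$ is uniform on $(0,1)$ and $w_i(u)=F_i^{-1}(1-u)$. By continuity of the distributions, $w_i$ is strictly decreasing and $c_i$ is strictly increasing. Fix an integer $L$ with $\rho:=2^{-L}\le r/2$. For $k\in[L]$, define the buyer and seller surplus vectors by
\[
B^k_i=\big(b_i-c_i(2^{-k})\big)^+\,\ind[q_i\le 2^{-k}],\qquad
Y^k_i=\big(w_i(2^{-k})-s_i\big)^+\,\ind[u_i\le 2^{-k},\ q_i\le\rho].
\]

\begin{lemma}\label{lem:split}
$\fb\le4\sum_{k=1}^L\big(\E[W(B^k)]+\E[W(Y^k)]\big)$.
\end{lemma}

\begin{proof}
First, $w_i(\rho)\ge c_i(\rho)$. Otherwise $b_i\ge s_i$ would force $q_i<\rho$ or $u_i<\rho$, an event of probability $2\rho-\rho^2<r$.

Let $z_i=w_i(2u_i\bmod 1)-c_i(2q_i\bmod 1)$ and $A=\{i:q_i,u_i<1/2\}$. Then $z$ is distributed as $b-s$ and is independent of $A$. For $i\in A$ there are three cases.
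\begin{itemize}
\item If $q_i>\rho$, choose $k\in[L]$ with $q_i\le2^{-k}\le2q_i$. Then $z_i\le B_i^k$.
\item If $q_i\le\rho<u_i$, choose $k\in[L]$ with $u_i\le2^{-k}\le2u_i$. Then $z_i\le Y_i^k$.
\item If $q_i,u_i\le\rho$, then $z_i\le b_i-s_i\le B_i^L+Y_i^L$, because $w_i(\rho)\ge c_i(\rho)$.
\end{itemize}
So the vector that equals $z$ on $A$ and $0$ elsewhere is at most $\sum_k(B^k+Y^k)$. Apply Lemma~\ref{lem:W}(b) with $\alpha=1/4$, and then the monotonicity and subadditivity of $W$.
\end{proof}

\subsection{Bounding Buyer and Seller Surplus}

\begin{lemma}\label{lem:surplus}
For every $k\in[L]$:
\begin{enumerate}
\item[\textup{(a)}] $\E[W(B^k)]\le\pp$.
\item[\textup{(b)}] If $\rho\le\frac1{2n}$, then $\E[W(Y^k)]\le2\,\pp$.
\item[\textup{(c)}] If $\cF$ is $(\delta,\eta)$-selectable, then $\E[W(Y^k)]\le\frac1{\delta\eta}\cpp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), post $\theta_i^B=\theta_i^S=c_i(2^{-k})$. The buyer's utility is $W(B^k)$, and the gains from trade are at least her utility.

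For (b) and (c), write $Y=Y^k$, and in case (b) put $\delta=1$ and $\eta=1/2$. Let $x_i=\Pr[i\in T(Y),\,Y_i>0]$, so that $x\in P_\cF$. Post
\[
\theta_i^B=w_i(2^{-k}),\qquad \theta_i^S=c_i(\delta2^kx_i).
\]
Since $2^kx_i\le2^k\Pr[Y_i>0]\le\min\{\rho,G_i(\theta_i^B)\}$, we have $\theta_i^S\le\theta_i^B$, and each item is available with probability at most $\rho$.

Let $R=\{i:b_i\ge\theta_i^B,\ s_i\le\theta_i^S\}$. It contains each $i$ independently with probability $\delta x_i$. The variable $Y_i$ vanishes unless $u_i\le2^{-k}$, and in that case it is a non-increasing function of $q_i$. So $Y_i$ takes its largest values on the event $i\in R$, and
\[
\E\big[(b_i-s_i)\ind[i\in R]\big]\ge\E\big[Y_i\,\ind[i\in R]\big]\ge\delta\,\E\big[Y_i\,\ind[i\in T(Y)]\big].
\]
It remains to find an event $E_i$ of probability at least $\eta$, independent of $(b_i,s_i)$, on which item $i$ trades whenever $i\in R$. Summing over $i$ then gives GFT at least $\delta\eta\,\E[W(Y)]$.

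In (b), let $E_i$ be the event that no other item is available. Its probability is at least $1-n\rho\ge1/2$. In (c), impose the family $\cF'$ that Definition~\ref{def:sel} provides for $\delta x$. Let $E_i$ be the event that $S\cup\{i\}\in\cF'$ for all $S\in\cF'$ with $S\subseteq R\setminus\{i\}$. Almost surely the buyer picks a maximal subset of $R$ that lies in $\cF'$. On $E_i$, this subset contains $i$ if $R$ does.
\end{proof}

\begin{theorem}\label{thm:fpp}
For every downward-closed $\cF$, $\fb\le12\lceil\log_2(2n/r)\rceil\cdot\pp$. If $\cF$ is $(\delta,\eta)$-selectable, then also $\fb\le\frac{8}{\delta\eta}\lceil\log_2(2/r)\rceil\cdot\cpp$.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:split} and~\ref{lem:surplus}, with $L=\lceil\log_2(2n/r)\rceil$ and $L=\lceil\log_2(2/r)\rceil$ respectively.
\end{proof}

Since $\log_2(2n/r)\le\log_2(2n)\cdot\log_2(2/r)$, this gives Theorems~1 and~2 of~\cite{CGMZ21}.

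\section{An Unconditional Constant Approximation}\label{sec:main}

We now prove the main theorem. The distributions need not be continuous.

\begin{theorem}\label{thm:main}
For every downward-closed $\cF$, there is a DSIC, ex-post IR, ex-ante WBB mechanism $\MM$ with
\[
\opt\le\fb\le7\cdot\gft(\MM).
\]
\end{theorem}

Until the last step of the proof, we assume that each cost $s_i$ has finite support $V_i$ and that seller $i$ reports a point of $V_i$.

\subsection{An Upper Bound for a Single Seller}

In this subsection we drop the index $i$. We first recall Myerson's ironed virtual cost~\cite{Mye81}. Take the lower convex envelope of the points $(0,0)$ and $(G(v),vG(v))$ for $v\in V$. Let $\tau(v)$ be its slope just to the left of $G(v)$. Then $\tau$ is non-decreasing, and
\begin{equation}\label{eq:tau}
\E\big[\tau(s)\,\ind[s\le v]\big]\le v\,G(v)\qquad\text{for all }v\in V,
\end{equation}
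because the left side is the height of the envelope at $G(v)$. Equality holds when $v$ is the largest point of a level set of $\tau$, since the envelope then has a vertex at $G(v)$.

The next lemma follows Hartline and Wang~\cite{HW25}. It compares the gains from trading below a threshold $\beta$ with the profit of a seller who asks for the cost at twice her quantile.

\begin{lemma}\label{lem:one}
Let $q$ be uniform on $(0,1)$, $s=c(q)$, and $d=c(\min\{2q,1\})$. For any constants $-\infty\le\beta\le b$,
\[
\E\big[(b-s)\ind[s\le\beta]\big]\le2\,\E\big[(d-s)\ind[d\le\beta]\big]+2\ln2\cdot\E\big[(b-\tau(s))^+\ind[s\le\beta]\big].
\]
\end{lemma}

\begin{proof}
Let $x=G(\beta)$; we may assume $x>0$. The left side is $I=\int_0^x(b-c(t))\,dt$. Subtracting $\int_0^{x/2}(b-c(2t))\,dt=I/2$ gives
\[
\frac I2=\int_0^{x/2}\big(c(2t)-c(t)\big)\,dt+\int_{x/2}^x\big(b-c(t)\big)\,dt .
\]
The first integral is at most $\E[(d-s)\ind[d\le\beta]]$, because $d\ge s$ always and $d\le\beta$ when $q\le x/2$. For the second, let $K$ be the last expectation in the statement. If $0<t\le x$, then $v=c(t)$ satisfies $v\le\beta\le b$, so \eqref{eq:tau} gives
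\[
t\,(b-v)\le G(v)(b-v)\le\E\big[(b-\tau(s))\ind[s\le v]\big]\le K .
\]
Hence the second integral is at most $\int_{x/2}^x(K/t)\,dt=K\ln2$.
\end{proof}

\subsection{A Truthful Template and the Buyer Offering Mechanism}

Both of our mechanisms have the following form.

\begin{mechanism}\label{mech}
The parameters are non-decreasing \emph{price rules} $p_i:V_i\to\mathbb{R}$, a set $D\subseteq[n]$ of \emph{ghosts}, and ghost weights $g\in\mathbb{R}^n$ with $g_i=0$ for $i\notin D$. They are drawn independently of the reports $(b,s)$.
\begin{enumerate}
\item Put $y_i=g_i$ for $i\in D$ and $y_i=b_i-p_i(s_i)$ for $i\notin D$. Let $T=T(y)$. The items in $T\setminus D$ trade.
\item The buyer pays $\sum_{i\in T\setminus D}p_i(s_i)$, plus the surcharge $W(g)-\sum_{i\in T}g_i\ge0$.
\item If seller $i$ trades, she receives her \emph{threshold} $\theta_i$. This is the largest report in $V_i$ at which she would trade, with everything else fixed, or $-\infty$ if there is none.
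\end{enumerate}
\end{mechanism}

\begin{lemma}\label{lem:dsic}
For every choice of parameters, Mechanism~\ref{mech} is DSIC and ex-post IR.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}(a) and the monotonicity of $p_i$, seller $i$ trades exactly when her report is at most $\theta_i$. She therefore faces a take-it-or-leave-it price that does not depend on her report.

Compute $y$ from the buyer's true values. If her report leads to the selected set $S$, her utility is $\sum_{i\in S}y_i-W(g)$. Truthful reporting maximizes this quantity. The maximum is non-negative, since the feasible set $S=T(g)\cap D$ gives zero.
\end{proof}

The \emph{buyer offering mechanism} $\MM_B$ of~\cite{BCWZ17,CGMZ21} is the case $D=\emptyset$ and $p_i=\tau_i$. Write $\tau(s)=(\tau_i(s_i))_{i\in[n]}$.

\begin{lemma}\label{lem:buyer}
$\MM_B$ is ex-ante WBB, and $\gft(\MM_B)\ge\E[W(b-\tau(s))]$.
\end{lemma}

\begin{proof}
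The threshold $\theta_i$ is independent of $s_i$. When finite, it is the largest point of a level set of $\tau_i$, because the allocation depends on $s_i$ only through $\tau_i(s_i)$. By the equality case of~\eqref{eq:tau}, seller $i$ receives in expectation exactly what the buyer pays for item $i$. So the budget balances in expectation, and the GFT is the sum of all expected utilities. The buyer's is $\E[W(b-\tau(s))]$, and the sellers' are non-negative.
\end{proof}

\subsection{The Seller Offering Mechanism with Ghosts}

Put each item in $D$ independently with probability $1/2$. Draw an independent copy $(b',s')$ of $(b,s)$, and set $g_i=b_i'-s_i'$ for $i\in D$.

The price rules come from an auxiliary game among the sellers. Seller $i$ chooses any map $p_i:V_i\to V_i$. Then $b,s,D,g$ are drawn, and Step~1 of Mechanism~\ref{mech} determines $T$. Her payoff is the profit she would make if she were paid her asking price:
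\[
\Pi_i=\E\big[(p_i(s_i)-s_i)\,\ind[i\in T\setminus D]\big].
\]
Every game with finitely many players and pure strategies has a mixed equilibrium~\cite{Nash51}, so this one does.

\begin{lemma}\label{lem:eq}
The game has a mixed equilibrium that uses only non-decreasing rules. Let $\MM_S$ be Mechanism~\ref{mech} with $D$ and $g$ as above and with rules drawn from this equilibrium. Then $\MM_S$ is ex-ante WBB.
\end{lemma}

\begin{proof}
Take any equilibrium, and let $a_i(v)$ be the probability that seller $i$ sells when she asks $v$. This function is non-increasing by Lemma~\ref{lem:W}(a). It depends on the other sellers' strategies only through the distributions of their asks. If $P_i=p_i(s_i)$ denotes her random ask, her payoff is
\[
\E[P_i\,a_i(P_i)]-\E[s_i\,a_i(P_i)].
\]
Keep the distributions of $P_i$ and $s_i$, but couple them in increasing order. The first term is unchanged, and the second does not increase, by the rearrangement inequality. Doing this for all sellers changes no $a_i$, so we still have an equilibrium. Now a lower cost never asks more than a higher cost. Drawing each $p_i(v)$ from the conditional distribution of $P_i$ given $s_i=v$ therefore gives a non-decreasing rule.

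For budget balance, fix $i$. Conditional on $s_i=v$, let $\pi(v)$ be her expected profit in the game and $\mu(v)=\E[(\theta_i-v)^+]$ her expected utility in $\MM_S$. In both she sells with the same probability $X(v)=\Pr[\theta_i\ge v]$. For consecutive points $v<v'$ of $V_i$,
\[
\pi(v)\ge\pi(v')+(v'-v)X(v'),\qquad \mu(v)=\mu(v')+(v'-v)X(v').
\]
The inequality holds because a seller with cost $v$ could copy the asks of cost $v'$. The equality holds because $\theta_i\in V_i\cup\{-\infty\}$. At $v=\max V_i$ we have $\pi(v)\ge0=\mu(v)$, since she could ask her own cost. By downward induction, $\mu\le\pi$. Her expected production cost is the same in the game and in $\MM_S$, so her expected payment in $\MM_S$ is at most $\E[p_i(s_i)\ind[i\in T\setminus D]]$. The buyer's expected payment is at least the sum of these amounts.
\end{proof}

The designer finds the equilibrium from the priors. The actual sellers only report their costs, and by Lemma~\ref{lem:dsic} truthful reporting is a dominant strategy for them.

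\subsection{Bounding the First-Best GFT}

\begin{lemma}\label{lem:key}
$\fb\le4\cdot\gft(\MM_S)+4\ln2\cdot\gft(\MM_B)$.
\end{lemma}

\begin{proof}
Consider the weights $y$ and the set $T$ in $\MM_S$. Let $U=\E[\sum_{i\in T\setminus D}y_i]\ge0$, so that $\gft(\MM_S)=U+\sum_i\Pi_i$. Since $y$ agrees with $b'-s'$ on $D$, Lemma~\ref{lem:W}(b) gives
\begin{equation}\label{eq:half}
\tfrac12\,\fb\le\E[W(y)]=U+\sum_i\E\big[(b_i'-s_i')\,\ind[i\in T\cap D]\big].
\end{equation}

Fix $i$. Let $\beta_i$ be the largest $v\in V_i$ with $i\in T(b_i-v,\,y_{-i})$, or $-\infty$ if there is none. By Lemma~\ref{lem:W}(a), $\beta_i\le b_i$, and when $i\notin D$ the item sells exactly at the asks $v\in V_i$ with $v\le\beta_i$. Likewise, when $i\in D$ the ghost is selected exactly when $s_i'\le\beta_i'$, where $\beta_i'$ is defined with $b_i'$ in place of $b_i$.

The pair $(b_i,s_i)$, the pair $(b_i',s_i')$, the vector $y_{-i}$, and the event $i\in D$ are mutually independent. The two pairs have the same distribution. Hence, for every measurable $f\ge0$,
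\begin{equation}\label{eq:swap}
\E\big[f(b_i',s_i')\,\ind[i\in T\cap D]\big]=\tfrac12\,\E\big[f(b_i,s_i)\,\ind[s_i\le\beta_i]\big].
\end{equation}

In the game, seller $i$ could draw her quantile $q_i$ given her cost and ask $d_i=c_i(\min\{2q_i,1\})\in V_i$. This deviation does not change $\beta_i$, and in equilibrium it is not profitable. So
\begin{equation}\label{eq:dev}
\Pi_i\ge\tfrac12\,\E\big[(d_i-s_i)\,\ind[d_i\le\beta_i]\big].
\end{equation}

Since $(b_i,\beta_i)$ is independent of $q_i$, we may apply Lemma~\ref{lem:one} conditionally on it:
\begin{align*}
\E\big[(b_i'-s_i')\ind[i\in T\cap D]\big]
&=\tfrac12\,\E\big[(b_i-s_i)\ind[s_i\le\beta_i]\big]\\
&\le\E\big[(d_i-s_i)\ind[d_i\le\beta_i]\big]+\ln2\cdot\E\big[(b_i-\tau_i(s_i))^+\ind[s_i\le\beta_i]\big]\\
&\le2\,\Pi_i+2\ln2\cdot\E\big[(b_i'-\tau_i(s_i'))^+\ind[i\in T\cap D]\big].
\end{align*}
The first line is~\eqref{eq:swap} with $f(b,s)=(b-s)^+$. The last line uses~\eqref{eq:dev}, and~\eqref{eq:swap} with $f(b,s)=(b-\tau_i(s))^+$.

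The set $T\cap D$ is feasible, so the expectations in the last line sum over $i$ to at most $\E[W(b'-\tau(s'))]$. By Lemma~\ref{lem:buyer}, this is at most $\gft(\MM_B)$. Substituting into~\eqref{eq:half},
\[
\tfrac12\,\fb\le U+2\sum_i\Pi_i+2\ln2\cdot\gft(\MM_B)\le2\,\gft(\MM_S)+2\ln2\cdot\gft(\MM_B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the costs have finite support, Lemmas~\ref{lem:dsic}--\ref{lem:key} show that the better of $\MM_B$ and $\MM_S$ has the required properties, with ratio $4+4\ln2<7$.

For general costs we round up, as in~\cite{LQRW26,BLWZ26}. Fix a positive integer $m$. Let $V_i$ consist of the multiples $v$ of $2^{-m}$ in $[0,m]$ with $\Pr[v-2^{-m}<s_i\le v]>0$. Round seller $i$'s report up to the nearest point $\hat s_i\in V_i$. If there is no such point, dismiss her and put $\hat s_i=\infty$. Conditional on the set of remaining sellers, their rounded costs are independent, have supports $V_i$, and are independent of $b$. Run the mechanism above for this conditional market.

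A seller still trades exactly when her report is at most a threshold in $V_i\cup\{-\infty\}$ that she cannot influence, and she is paid that threshold. The buyer cannot influence who is dismissed. So the mechanism is DSIC and ex-post IR. It is ex-ante WBB conditional on each set of remaining sellers, and hence overall. True costs are at most rounded costs, so its GFT is at least
\[
\frac{\E[W((b-\hat s)^+)]}{4+4\ln2}.
\]
As $m\to\infty$, $\hat s$ decreases to $s$ almost surely, so the numerator tends to $\fb$ by monotone convergence. Since $4+4\ln 2<7$, a large enough $m$ gives GFT at least $\fb/7$.
\end{proof}

\section{Lower Bounds and Remaining Gaps}

Against the first-best, the constant in Theorem~\ref{thm:main} cannot be lowered below $2$, even for BIC mechanisms in bilateral trade~\cite{LQRW26}. We have not optimized the constant $7$. The dependence on $\log(1/r)$ in Theorem~\ref{thm:fpp} is necessary for fixed posted prices already when $n=1$; see~\cite[Example~1]{CGMZ21}, an example due to Blumrosen and Dobzinski.

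Like the theorem it strengthens, Theorem~\ref{thm:main} asserts only that a mechanism exists. Our construction uses a Nash equilibrium, and we do not know whether suitable price rules can be found in polynomial time.

\end{document}
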